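\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\cP}{\mathcal P}
\newcommand{\mar}{\operatorname{mar}}
\newcommand{\tO}{\tilde O}

\begin{document}
\title{Finding maximum matchings in sparse random graphs in linear expected time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karp and Sipser designed two greedy matching algorithms for the random graph $G_{n,p}$, $p=c/n$. The first contracts vertices of degree two and, when stuck, deletes an edge at a vertex of maximum degree. It has so far been analyzed only for regular and some other bounded degree sequences. We show that for every constant $c\neq e$ its output on $G_{n,p}$ is within $O(1)$ edges of a maximum matching in expectation. The same holds on random regular graphs, where the previous bound was $O(\log n)$. We also show that for every constant $c>0$ a maximum matching of $G_{n,p}$ can be found in $O(n)$ expected time. For $c>e$ this was known only when $c$ is sufficiently large.
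\end{abstract}

\section{Introduction}
Let $\nu(G)$ be the largest size of a matching in a graph $G=(V,E)$. The algorithm of Micali and Vazirani \cite{MV} finds a matching of this size in $O(|E||V|^{1/2})$ time, and a recent preprint \cite{OAI} gives a randomized algorithm with running time $(|V|+|E|)^{1+o(1)}$. On sparse random graphs one hopes for linear time.

Karp and Sipser \cite{KS} gave two greedy algorithms for this setting, known as Algorithms 1 and 2. Define the \emph{loss} of an algorithm to be $\nu(G)$ minus the size of its output. Algorithm 2 matches a vertex of degree one if there is one, and takes a random edge otherwise. By Aronson, Frieze and Pittel \cite{AFP} and Frieze and Pittel \cite{FP}, its loss on a random graph of average degree $c$ is w.h.p.\ zero for $c<e$ and $n^{1/5+o(1)}$ for $c>e$. Chebolu, Frieze and Melsted \cite{CFM} combined it with augmentations to find a maximum matching in $O(n)$ expected time, provided that $c$ is sufficiently large. Earlier, Bast, Mehlhorn, Sch\"afer and Tamaki \cite{BMST} had obtained $O(n\log n)$ time w.h.p., also for large $c$.

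Algorithm 1 is harder to follow, because its contractions create vertices of large degree. Anastos and Frieze \cite{AF} showed that on a random graph with degrees in $\{3,4\}$ its loss is $O(\log n)$ w.h.p., and that a variant finds a maximum matching in linear expected time. The analysis was extended in \cite{An,AF2} to random $r$-regular graphs. The linear time bound of \cite{An} also covers degrees in $\{3,\dots,7\}$ and bounded degree sequences whose degree counts grow geometrically. The analysis of Algorithm 1 on $G_{n,p}$ is posed as an open problem in \cite{AF}. We prove the following.

\begin{thm}\label{main}
Let $c>0$ be a constant and let $G=G_{n,c/n}$.
\begin{enumerate}[(a)]
\item If $c\neq e$, then the expected loss of Algorithm 1 is $O(1)$.
\item For every $c$, a modification of Algorithm 1 finds a maximum matching of $G$ in $O(n)$ expected time.
\end{enumerate}
\end{thm}

The main case is $c>e$, which we deduce from a theorem about fixed degree sequences. Its hypothesis involves a number that we call the \emph{margin} of the sequence, defined in Section \ref{mechanics}.

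\begin{thm}\label{general}
There is an absolute constant $\gamma>0$ such that the following holds for every fixed $\e>0$. Consider a degree sequence with $n$ terms and sum $m$, with all degrees in $[2,m^{\gamma/4}]$ and margin at least $\e$. Let $G$ be a random simple graph, or a random loopless configuration, with these degrees. Then Algorithm 1 has expected loss $O(1)$, and a maximum matching can be found in $O(n)$ expected time. If all degrees are at least $3$, then Algorithm 1 leaves $O(1)$ vertices uncovered in expectation.
\end{thm}

\begin{cor}\label{regular}
Let $G$ be a random $r$-regular graph with $r\ge3$ fixed, or a random graph with any given degrees in $\{3,\dots,7\}$. Then Algorithm 1 finds a matching of expected size $n/2-O(1)$.
\end{cor}

We do not settle Theorem \ref{main}(a) at $c=e$. In Section \ref{conclusions} we show that, for configurations, the $O(1)$ in Theorem \ref{general} cannot be replaced by $o(1)$.

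\section{The Algorithm}
As in \cite{AF}, we call the two halves of Algorithm 1 {\sc reduce} and {\sc construct}. Until the graph is empty, {\sc reduce} performs the first of the following actions that is available.
\begin{enumerate}[(1)]
\item A \emph{vertex-0 removal}: delete an isolated vertex.
\item A \emph{vertex-1 removal}: delete a random vertex of degree 1 and its neighbor.
\item Choose a random vertex $y$ of degree 2. If both of its edges go to the same vertex, delete $y$ and that vertex. Otherwise perform a \emph{contraction}: delete $y$, merge its two neighbors, and delete any loops. Parallel edges are kept.
\item A \emph{max-edge removal}: delete a random edge at a random vertex of maximum degree.
\end{enumerate}
The description in \cite{KS} leaves the treatment of parallel edges open. Our rule in (3) takes the place of the ``auto correction'' of \cite{AF}.

Then {\sc construct} undoes the actions in reverse order, starting with the empty matching. When it restores a vertex that was deleted with its only neighbor, it matches the two. When it undoes a contraction, at least one of the two neighbors of $y$ is uncovered, and it matches $y$ to such a neighbor.

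\subsection{Idea of proof}
While the maximum degree is small, a vertex can become isolated only through two coincidences in the random graph. With $m$ edges left this has probability about $m^{-2}$, which is summable. The difficulty is to stop the contractions from building a vertex of huge degree.

Let $g$ be the generating function of the size-biased degrees. The fixed points of the second iterate of $w\mapsto 1-g(w)$ are known to govern the matching number, see \cite{KS} and Bordenave, Lelarge and Salez \cite{BLS}. The margin measures how far this iterate is from having a nontrivial fixed point. We show that {\sc reduce} essentially never decreases a small margin. The margin is the minimum of a function $R$. Contractions only rescale $R$, and max-edge removals do not push it down at a point where it is minimal. A positive margin bounds the second moment of the degrees, and then the max-edge removals keep all higher moments under control.

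\subsection{Details}\label{details}
We work in the configuration model of Bollob\'as \cite{Bol}. A vertex of degree $d$ is a set of $d$ \emph{points}, and the edges form a uniformly random pairing of the points, conditioned on having no loops. Throughout, $m$ is the number of points and $\Delta$ is the maximum degree. Janson \cite{Ja} proved that if $m\to\infty$ and $\sum_y d(y)^2=O(m)$, then a random pairing is simple with probability bounded away from zero. All our input sequences satisfy this condition. So upper bounds on probabilities and expectations carry over to simple graphs, at the cost of a constant factor.

We reveal a pair only when {\sc reduce} deletes it. In a contraction this includes all pairs between the two merged vertices. Hence, given the history, the current graph is a random loopless configuration with its current degrees.

Two given points $p,q$ are paired with probability at most $1/(m-4\Delta)$. Indeed, there are at least $m-4\Delta$ ordered pairs $(p',q')$ in the pairing that avoid the vertices of $p$ and $q$. Switching to $\{p,p'\},\{q,q'\}$ creates no loop and can be uniquely reversed. In particular, the partner of a point is within total variation distance $O(\Delta/m)$ of a uniformly random point.

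\emph{Phase 1} of {\sc reduce} lasts until the minimum degree is first at least 2, and \emph{Phase 2} until it is first at least 3. The rest is \emph{Phase 3}.

\begin{lem}\label{correct}
The number of vertices left uncovered equals the number of vertex-0 removals. The loss is at most the number of vertex-0 removals in Phase 3.
\end{lem}
\begin{proof}
Each action (2) or (3) lowers the number of vertices by two, and {\sc construct} gains one edge when undoing it. This gives the first claim. These actions also lower $\nu$ by exactly one \cite{KS}. So the loss on $G$ equals the loss on the graph that starts Phase 3.
\end{proof}

We use the Azuma--Hoeffding inequality in the following form. If the differences of a martingale are bounded by predictable quantities whose squares sum to at most $V$, then it ever moves by $t$ with probability at most $2e^{-t^2/2V}$.

\subsection{Organizing the actions taken by {\sc reduce}}
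Following \cite{AF}, we split Phase 3 into \emph{hyperactions}. A hyperaction is a max-edge removal together with all actions before the next one. Let $\G_0,\G_1,\ldots$ be the graphs at which hyperactions start. A subscript $i$ refers to $\G_i$.

During a hyperaction, a vertex is \emph{touched} if one of its points has been revealed or if it has been created by a contraction. Every pair is revealed from a touched vertex. It is a \emph{collision} if its other point also lies in a vertex that was already touched. In particular, each loop created by a contraction is a collision. A hyperaction is \emph{good} if it has at most five collisions, and \emph{bad} otherwise.

We write $O^*(X)$ for $O(m^{C\gamma}X)$, where $C$ is an absolute constant that does not depend on $\gamma$. We take $1/\gamma$ to be an integer so large that the finitely many exponents $C\gamma$ below are less than $0.01$. Other implicit constants may depend on $\gamma,\e$ and $c$.

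\begin{lem}\label{hyper}
Suppose that the minimum degree is at least $3$ and $\Delta\le m^\gamma$. For $j\le6$, the next hyperaction has at least $j$ collisions with probability $O((\Delta^3/m)^j)$. If it is good, then it deletes $O(\Delta)$ edges, creates only degrees $O(\Delta)$, and contains at most five vertex-0 removals. It contains none unless it has at least two collisions.
\end{lem}

\subsection{Margin and proof mechanics}\label{mechanics}
Let $p_j$ be the proportion of points that lie on vertices of degree $j$, and put
$$g(w)=\sum_jp_jw^{j-1},\qquad \mu=g'(1).$$
Suppose that the minimum degree is at least 2, so that $g(0)=0$ and $g(1)=1$. Let $W:[-1,1]\to[0,1]$ be the inverse of the increasing function $w+g(w)-1$. For $0\le\delta\le1$ put
$$u=W(\delta),\quad v=W(-\delta),\quad \alpha=\frac1{1+g'(u)},\quad \beta=\frac1{1+g'(v)},\quad Z(\delta)=\delta-u+v .$$
Then $Z(0)=Z(1)=0$ and $Z'=1-\alpha-\beta$. Let $b(\delta)=\min\{3\delta,1-\delta\}$, and let $R=Z/b$, extended continuously to $[0,1]$. The \emph{margin} is
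$$\mar(g)=\min_{0\le\delta\le1}R(\delta).$$
Note that $Z(\delta)=0$ if and only if the map $w\mapsto1-g(w)$ exchanges $u$ and $v$. Also
\begin{equation}\label{R1}
R(1)=\frac{1-p_2\mu}{(1+p_2)(1+\mu)},
\end{equation}
so a margin of at least $\e$ gives $1+\mu\le1/\e$ and $p_2\mu\le1-2\e$. In particular $\sum_yd(y)^2=(1+\mu)m=O(m)$ and $m=O(n)$.

Let $\cP_N$ be the set of polynomials of degree at most $N$ with nonnegative coefficients, $g(0)=0$ and $g(1)=1$. For $g\in\cP_N$ define
$$\tau(w)=w^{N-1}\bigl(N-(N+1)w\bigr),\qquad H(\delta)=\alpha\tau(u)-\beta\tau(v).$$
Unless we say otherwise, $N=\Delta-1$ is the degree of $g$.

We now state the main lemmas. Their proofs, and that of Lemma \ref{hyper}, are in Sections \ref{proofs}--\ref{first}.

\begin{lem}\label{drift}
In the setting of Lemma \ref{hyper}, let $R^+$ be the function $R$ after the hyperaction, with $R^+=R$ if the hyperaction is bad. Let $a=p_3+\mathbb I(\Delta=3)$. Then for $0<\delta<1$ we have $R^+(\delta)-R(\delta)=O^*(m^{-1})$ and
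$$\ex\bigl(R^+(\delta)-R(\delta)\bigr)=\frac{Z-\delta Z'+4aZ+H}{m\,b}+O^*(m^{-2}).$$
\end{lem}

The next lemma is deterministic. It is where the choice of a vertex of maximum degree matters most.

\begin{lem}\label{key}
There is an absolute constant $\e_0>0$ with the following property. Let $g\in\cP_N$ have $g'(0)=0$, and let $0<\delta<1$ satisfy $0<R(\delta)\le\e_0$ and $|Z'(\delta)|\le\e_0$.
\begin{enumerate}[(i)]
\item If $\delta\le1/4$, then $H(\delta)\ge0$.
\item If $\delta\ge1/4$ and $R'(\delta)\le R(\delta)/100$, then $Z-\delta Z'+H\ge0$ at $\delta$. (At $\delta=1/4$ we use the right derivative.)
\end{enumerate}
\end{lem}

\begin{lem}\label{phase3}
Let $0<\e\le\e_0/4$, and suppose that $\mar(g_0)\ge\e$ and $\Delta_0\le m_0^{\gamma/2}$. Let $T$ be the first $i\ge1$ such that the hyperaction producing $\G_i$ is bad, or $\Delta_i>m_i^\gamma$, or $\mar(g_i)<\e/2$. Then $\pr(m_{T-1}\ge L)=O(L^{-3})$, uniformly in $L\ge1$.
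\end{lem}

\begin{lem}\label{phase2}
Let $G$ be a random loopless configuration as in Theorem \ref{general}. With probability $1-O(m^{-3})$, Phase 2 ends with a graph $\G_0$ such that $m_0=\Omega(m)$, $\mar(g_0)\ge\e/2$ and $\Delta_0\le m_0^{\gamma/2}$. The expected sum of the degrees of the vertices merged in Phase 2, up to the stopping time in the proof, is $O(m)$, and Phase 2 ends before that time with probability $1-O(m^{-3})$.
\end{lem}

Call a degree sequence \emph{typical} if $\Delta\le\log n$ and, for every $j$, there are $ne^{-c}c^j/j!+O(n^{1/2}\log n)$ vertices of degree $j$. The degree sequence of $G_{n,c/n}$ is typical with probability $1-O(n^{-3})$. This follows from Chernoff's bound and from Freedman's inequality for the edge exposure martingale, since an edge changes each count by at most 2. Given its degrees, $G_{n,c/n}$ is a uniformly random simple graph.

\begin{lem}\label{phase1}
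For a random loopless configuration with a typical degree sequence, the following holds with probability $1-O(n^{-3})$.
\begin{enumerate}[(i)]
\item If $c>e$, then Phase 1 ends with $\Omega(n)$ points and margin $\Omega(1)$.
\item If $c\le e$, then Phase 1 reaches a graph with $(1+o(1))n^{3/4}$ points, of which $O(n^{5/8})$ lie on vertices of degree at least $3$. If $c<e$, this graph has $\mu\le1-\Omega(1)$.
\end{enumerate}
\end{lem}

\paragraph{The loss in Theorem \ref{general}.}
We may decrease $\e$. By Lemmas \ref{correct} and \ref{phase2}, it suffices to count vertex-0 removals in the setting of Lemma \ref{phase3}. The $m_i$ are distinct integers. By Lemma \ref{hyper}, the good hyperactions applied to $\G_0,\dots,\G_{T-1}$ therefore contribute $\sum_mO^*(m^{-2})=O(1)$ in expectation. All other hyperactions contribute at most $m_{T-1}$, and $\ex\, m_{T-1}=O(1)$ by Lemma \ref{phase3}. If the minimum degree is at least 3, then Phases 1 and 2 are empty, so this also counts all uncovered vertices.

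\paragraph{Proof of Theorem \ref{main}(a).}
For $c>e$, apply Theorem \ref{general} to the graph given by Lemma \ref{phase1}(i). For $c<e$, take the graph of Lemma \ref{phase1}(ii) and explore the component of a given vertex, one pair at a time. The number of unpaired points on discovered vertices has increments at most $\log n$ and drift $\mu-1+o(1)=-\Omega(1)$. So the exploration ends within $\log^4n$ pairs with probability $1-O(n^{-4})$. It closes two cycles in that time with probability $n^{-3/2+o(1)}$. Hence the expected number of vertices in components with two or more independent cycles is $o(1)$. No action increases the number of independent cycles in a component, so the other components vanish before Phase 3. \qed

\subsection{Finding a maximum matching in linear time}
Keep an array of points for each vertex and an array of vertices for each degree. To merge vertices of degrees $d\ge d'$, move the $d'$ points of the smaller one, deleting loops as they appear. A record of the moved points lets {\sc construct} undo the merge. The merge raises the maximum degree by at most $d'$. So Algorithm 1 takes time $O(n+m+\sum d')$, where the sum is over all contractions.

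Starting from any graph with $m$ points we have $\sum d'=O(m\log m)$. Indeed, $\sum_yd(y)\log d(y)$ lies between $0$ and $m\log m$. It grows by at least $d'\log2$ in a merge and falls by $O(\log m)$ when a point is deleted.

In the setting of Theorem \ref{general} the expected value of $\sum d'$ is $O(n)$. For Phase 2 this follows from Lemma \ref{phase2}. Before time $T$ in Phase 3, a hyperaction without collisions has at most two contractions, and their expected cost is $O(1+\mu)=O(1)$. Good hyperactions with collisions have probability $O^*(1/m_i)$ and cost $O^*(1)$. What remains costs $O(m_{T-1}\log m_{T-1})$, which has bounded expectation.

In $O(|V|+|E|)$ time one can find an augmenting path or certify that none exists, see Gabow and Tarjan \cite{GT}. So we can make the output of Algorithm 1 maximum in time $O((1+\text{loss})\,n)$. This completes the proof of Theorem \ref{general}.

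\paragraph{Proof of Theorem \ref{main}(b).}
Run Phases 1 and 2. If at most $n^{2/3}$ points remain, apply the algorithm of \cite{MV} to the remaining graph and extend its output by {\sc construct}. Otherwise finish Algorithm 1 and augment. Either way the result is a maximum matching. The worst-case time is $O(n^3)$, so we may ignore events of probability $O(n^{-3})$.

The call to \cite{MV} takes $O(n)$ time, as does Phase 1. For $c>e$ the rest follows from Lemma \ref{phase1}(i) and the bounds above. For $c\le e$, the actions after the graph of Lemma \ref{phase1}(ii) take time $O(n^{3/4}\log n)$. No action increases $\sum_y\max\{d(y)-2,0\}$. So Phase 2 ends with $O(n^{5/8})$ points, and the first option is used. \qed

\section{Proofs of Lemmas \ref{hyper}, \ref{drift}, \ref{phase3} and \ref{phase2}}\label{proofs}
Let $\|\xi\|$ be the sum of the absolute values of the coefficients of a polynomial $\xi$. Suppose that $g,g+\xi\in\cP_N$. Along the segment $g+\theta\xi$ we have
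$$\partial_\delta W=\frac1{1+g'(W)+\theta\xi'(W)}\in(0,1],\qquad \partial_\theta W=-\xi(W)\,\partial_\delta W.$$
Hence $\partial_\theta^i\partial_\delta^jZ=O(N^C\|\xi\|^i)$ for $i+j\le4$, with $C$ absolute. As $Z$ vanishes at $\delta=0,1$, division by $b$ costs only one derivative in $\delta$. So on each of $[0,1/4]$ and $[1/4,1]$,
\begin{gather}
R',R''=O(N^C),\qquad |R_{g+\xi}-R_g|+|R'_{g+\xi}-R'_g|=O(N^C\|\xi\|),\label{lip}\\
R_{g+\xi}-R_g=\frac{\alpha\xi(u)-\beta\xi(v)}b+O(N^C\|\xi\|^2).\label{lin}
\end{gather}
In the same way, the linear term in \eqref{lin} is $O(N^C\|\xi\|)$ for every $\xi$ of degree at most $N$ that vanishes at 0 and 1.

\subsection{Proof of Lemma \ref{hyper}}
When a collision occurs, \emph{mark} the vertex that is hit. The vertex created by a contraction is marked if and only if that contraction had a collision. An unmarked touched vertex is then of one of two kinds. It may be a vertex of the starting graph that has lost exactly one edge, and so has degree at least 2. Or it is the product of a contraction without collisions, has lost no edge since, and has degree at least 4.

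Call an action after the max-edge removal \emph{special} if it has a collision or if its chosen vertex is marked. After $j$ collisions there have been at most $2j$ special actions. Every other action contracts three vertices of the starting graph. The middle one lost its edge in the max-edge removal or in a special action.

Thus for bounded $j$, every vertex is built from $O(1)$ starting vertices and has degree $O(\Delta)$. Each special action deletes $O(\Delta)$ edges, so there are $O(\Delta)$ actions and deleted edges in all. The touched vertices hold $O(\Delta^2)$ points. So each revealed partner is a collision with conditional probability $O(\Delta^2/m)$. Each contraction creates at least $i$ loops with conditional probability $O((\Delta^2/m)^i)$, for $i\le6$. A union bound gives the first claim.

An isolated vertex must be marked, so there are at most as many vertex-0 removals as collisions. If there is only one collision, the vertex it marks has degree at least 1. Either that vertex had degree at least 2 before it was hit, or it is a merged vertex of degree at least $\min\{2+3-2,\,3+3-4\}$. \qed

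\subsection{Proof of Lemma \ref{drift}}
A good hyperaction changes $g$ by $O^*(1/m)$ in norm, so the first claim follows from \eqref{lip}.

A hyperaction without collisions deletes a point from a vertex of degree $\Delta$ and deletes its partner. It then contracts at each of these two vertices that now has degree 2. Outside an event of probability $O^*(1/m)$, the hyperaction has this form, and the degrees of the at most five vertices it discovers can be taken to be independent with law $(p_j)$.

Consider $mg(w)=\sum_yd(y)w^{d(y)-1}$. Deleting the first point changes this by $\tau$. Deleting its partner changes it by $(1-w)g'-g$ on average. Together they lower $m$ by 2. A contraction changes it by $-2w-2(wg)'+(g^2)'$ on average, and lowers $m$ by 4. The expected number of contractions is $a$. Therefore the expected change in $g$ is
$$\frac{\tau+\xi_1+a\xi_2}m+O^*(m^{-2}),\qquad \xi_1=g+(1-w)g',\quad \xi_2=2(g-w)(1+g').$$
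The main term vanishes at 0 and 1, and hence so does the error. Using $g(u)=1+\delta-u$ and $g(v)=1-\delta-v$, we get
\begin{align}
\alpha\xi_1(u)-\beta\xi_1(v)&=\delta(\alpha+\beta)-u+v=Z-\delta Z',\notag\\
\alpha\xi_2(u)-\beta\xi_2(v)&=4\delta-4(u-v)=4Z.\label{contr}
\end{align}
Now apply \eqref{lin}. \qed

\subsection{Proof of Lemma \ref{phase3}}
We may assume that $L$ is large. Stop the process at time $T$, or earlier if $m_i<L$. We bound the three ways of reaching $T$ first. By Lemma \ref{hyper}, a bad hyperaction occurs with probability $\sum_{m\ge L}O^*(m^{-6})=O(L^{-4})$.

\medskip\noindent\textbf{The maximum degree.}
Let $K=12/\gamma$ and $S=\sum_yd(y)^K$. Put $U=S/m^7$, with $U=0$ after a bad hyperaction. Then $U_0\le1$. Before time $T$ we have $\mu=O(1)$, and so $S=O(\Delta^{K-2}m)$.

The max-edge removal lowers $S$ by at least $\Delta^{K-1}$. Merging vertices of degrees $d,d'$ raises it by at most $2^K(d^{K-1}d'+dd'^{K-1})$. In hyperactions without collisions, the expected increase is thus $O((1+\mu)S/m)=O(\Delta^{K-2})$. Good hyperactions with collisions contribute $O(\Delta^{K+1}\cdot\Delta^3/m)=O(\Delta^{K-2})$. The expected decrease of $m$ in a good hyperaction is $O(1)$, so the change of denominator adds $O(\Delta^{K-2}m^{-7})$ to $U$. Hence
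$$\ex(U_{i+1}-U_i\mid\G_i)\le m_i^{-7}\bigl(-\tfrac12\Delta_i^{K-1}+O(\Delta_i^{K-2})\bigr)\le O(m_i^{-7}).$$
So $U$ has bounded expectation when we stop. If a good hyperaction leads to $\Delta_i>m_i^\gamma$, then $U_i\ge m_i^5\ge(L/2)^5$. This has probability $O(L^{-5})$.

\medskip\noindent\textbf{The margin.}
Split time into blocks. A block that starts at $\G_i$, with $m_i=m$, consists of the next $\lceil m^{2/3}\rceil$ hyperactions. It is cut short when we stop, and a bad hyperaction is not included. Within the block $m_j=(1-o(1))m$ and $\|g_j-g_i\|=O^*(m^{-1/3})$.

For each multiple $\delta\in(0,1)$ of $1/(4m)$, consider the martingale part of $R_j(\delta)$ in the block. Its differences are $O^*(1/m)$. With probability $1-O(m^{-10})$, none of these martingales moves by more than $m^{-0.6}$. With probability $1-O(L^{-9})$ this holds in every block. We claim that then
\begin{equation}\label{block}
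\mar(g_j)\ge\min\{\mar(g_i),\e\}-m^{-1/2}
\end{equation}
for every $j$ in the block, including its end.

Suppose that $\rho=\mar(g_j)<\e$ is attained at $\delta^*$. By \eqref{lip}, $\rho\ge\e/3$. Since $Z_j\ge\rho b$ with equality at $\delta^*$, we have $|Z_j'(\delta^*)|\le3\e$. Work on $[0,1/4]$ if $\delta^*\le1/4$, and on $[1/4,1]$ otherwise. In both cases $R_j'(\delta^*)\le0$. For $\delta^*=0$ this holds because $Z$ extends to an odd function.

Let $\delta$ be a grid point of the same interval nearest to $\delta^*$. By \eqref{lip}, for $i\le l<j$,
$$\e/4\le R_l(\delta)\le2\e,\qquad |Z_l'(\delta)|\le4\e,\qquad R_l'(\delta)\le m^{-0.3}.$$
So Lemma \ref{key} applies to $g_l$. On $[1/4,1]$ it shows that $(Z-\delta Z'+H)/b\ge0$. On $[0,1/4]$ it shows that this quantity is at least $(Z-\delta Z')/b=-\delta R_l'(\delta)\ge-m^{-0.3}$. Also $aZ\ge0$. Summing Lemma \ref{drift} over $l$ gives
$$\rho\ge R_j(\delta)-O^*(m^{-1})\ge R_i(\delta)-O(m^{-0.6}),$$
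which proves \eqref{block}.

A complete block lowers $m$ by at least $m^{2/3}$. So the errors in \eqref{block} add up to $O(\sum_{m\ge L/2}m^{-7/6})=O(L^{-1/6})<\e/2$, and the margin stays above $\e/2$. \qed

\subsection{Proof of Lemma \ref{phase2}}
Here $m$ is the initial number of points. A \emph{step} consists of an action at a vertex of degree 2, followed by removals until the minimum degree is again at least 2. Stop if the margin falls below $\e/2$, if $\Delta>m^{\gamma/3}$, if fewer than $\e m/4$ points remain, or if a step deletes more than $m^{3\gamma}$ edges. Until then $\mu=O(1)$ and $p_2\mu\le1-\e$ at the start of each step. A step contains at most one contraction, which is its first action, so the bound on the merged degrees follows. It remains to show that each reason for stopping has probability $O(m^{-3})$.

With probability $1-O^*(1/m)$ a step is \emph{plain}, meaning that it is a single contraction that creates no loop. Otherwise its first action creates $O(\Delta)$ vertices of degree 1. In each of the next $m^{2\gamma}$ vertex-1 removals, the deleted neighbor has on average $\mu+o(1)$ further edges. Each of these ends at a vertex of degree 2 with probability $p_2+o(1)$. So the number of vertices of degree 1 has drift at most $-\e/2$ and increments $O(\Delta)$. It reaches zero within these removals with probability $1-O(m^{-10})$. This rules out long steps.

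Initially $\sum_y(d(y)-2)\ge(1-p_2)m/3\ge\e m/3$. Plain steps preserve this sum, and the others change it by $O^*(1)$. With probability $1-O(m^{-10})$ at most $m^{1/2}$ steps are not plain. So at least $\e m/4$ points remain.

The calculation leading to \eqref{contr} shows that a step changes $R(\delta)$ by $O^*(1/m)$. The mean change is $4R(\delta)/m'+O^*(m^{-2})$, where $m'$ is the current number of points, and the first term is positive. Apply the Azuma--Hoeffding inequality on a grid of spacing $1/m$ and use \eqref{lip}. With probability $1-O(m^{-10})$ the margin stays above $\e-m^{-1/3}$.

Finally, let $S=\sum_yd(y)^K$ with $K=48/\gamma$, so that initially $S\le m^{13}$. As in the previous proof, a step raises $S$ by $O(S/m)$ in expectation. Hence $\ex S=O(m^{13})$ when we stop, whereas $\Delta>m^{\gamma/3}$ would give $S>m^{16}$. \qed

\section{The Effect of a Max-Edge Removal}\label{trim}
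In this section we prove Lemma \ref{key} and Corollary \ref{regular}. Write $g(w)=\sum_{j=2}^Nq_jw^j$. For $0\le\delta<1$ put
$$x=1-u,\quad r=\frac xu,\quad s=Nr,\quad t=\frac uv,\quad h=1-\frac1t,\quad k=g'(u),$$
and let $\f(s)=(e^s-1)/s$. Then $\tau(u)=u^N(s-1)$ and
\begin{equation}\label{Hform}
H=uv^{N-1}\Bigl[\alpha t^{N-1}(s-1)-\beta\bigl(s-1+(N+1)h\bigr)\Bigr].
\end{equation}
Since $\f$ is increasing,
\begin{equation}\label{tail}
1-g(u)=\sum_jq_ju^j\bigl((1+r)^j-1\bigr)\le xk\,\f(s).
\end{equation}

We begin with the case of an exact double zero of $Z$.

\begin{lem}\label{exact}
Let $N\ge6$, and let $g\in\cP_N$ have $g'(0)=0$. (We allow $q_N=0$.) Suppose that $Z(\delta)=Z'(\delta)=0$ for some $\delta\in[0,1)$. Then $N\ge7$. Moreover, $H(\delta)>0$ if $\delta>0$, and $H'(0)>0$ if $\delta=0$.
\end{lem}
\begin{proof}
The hypothesis says that $g(u)=1-v$, $g(v)=x$ and $g'(v)=1/k$. Put
$$\sigma=s-1,\qquad \omega=\frac v{2kx}=\frac1{2rkt},\qquad \Theta=\frac{t^{N-1}}k,\qquad A=\frac\Theta k .$$
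From $vg'(v)\ge2g(v)$ we get $\omega\ge1$, and from $g'(u)\ge tg'(v)$ we get $k^2\ge t$. Hence $r\le1/2$. By \eqref{tail} we have $2\omega\le\f(s)$, and so $s>1.25$. As $\beta/\alpha=k$, equation \eqref{Hform} shows that $H(\delta)>0$ is equivalent to
\begin{equation}\label{goal}
\sigma(\Theta-1)>(N+1)h .
\end{equation}
Let $Q=\sum_j(j-2)q_ju^j=u(k-2r-2h)$. Then
\begin{equation}\label{Q}
Q\le t^N\sum_j(j-2)q_jv^j=t^N\Bigl(\frac vk-2x\Bigr)=u\Theta\Bigl(1-\frac1\omega\Bigr).
\end{equation}

\noindent\textbf{Case 1: $s>3$.} Here $N=s/r>6$. Suppose first that $\delta>0$. Since $\Theta/\omega=2rt^N$ and $h\le\log t$, inequality \eqref{Q} gives
$$\Theta-k\ge2r(t^N-1)-2h\ge2\sigma\log t.$$
Also $\Theta+k\ge2t^{(N-1)/2}\ge2+(N-1)\log t$. Adding, we get $\Theta-1\ge\frac12(N+3)\log t$, and \eqref{goal} follows.

If $\delta=0$, then $u=v$ and $k=1$, and differentiation gives
$$2uH'(0)=u^N\Bigl[\sigma\bigl(N-1-\tfrac12ug''(u)\bigr)-(N+1)\Bigr].$$
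For $2\le j\le N$ we have $j(j-1)\le(N+1)j-2N$. Hence $ug''(u)\le N+1-2s$, and the bracket is positive.

\medskip\noindent\textbf{Case 2: $s\le3$.} We first sharpen \eqref{tail}. For $j\ge3$,
$$\frac{(1+r)^j-1}r=j\Bigl(1+\frac r2\Bigr)+(j-2)\chi_j,\qquad \chi_j=\frac{jr}2+\sum_{i\ge3}\binom ji\frac{r^{i-1}}{j-2}.$$
For $j=2$ the last term is absent, and $\chi_j$ increases with $j$. So the equality in \eqref{tail} gives $2\omega\le1+r/2+\chi_NQ/(uk)$. With \eqref{Q} this implies $\omega>1$ and
\begin{equation}\label{chi}
(2\omega-1)(1-r/2)\le\chi_NA\,(1-1/\omega).
\end{equation}

We claim that $\chi_N\le(1-r/2)(\f(s)-1)$. Write $\chi_N=\sum_{i\ge2}\pi_is^{i-1}/i!$. Here $\pi_2=1$, $\pi_i=(1-1/N)\prod_{l=3}^{i-1}(1-l/N)$ for $3\le i\le N$, and $\pi_i=0$ for $i>N$. As $N\ge6$, the number $N(1-\pi_i)$ is at least $0,1,7/2$ for $i=2,3,4$ respectively, and at least $5$ for $i\ge5$. Dropping the positive terms with $i\ge6$,
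\begin{align*}
N\bigl[(1-r/2)(\f(s)-1)-\chi_N\bigr]&=\sum_{i\ge2}\Bigl(N(1-\pi_i)-\frac s2\Bigr)\frac{s^{i-1}}{i!}\\
&\ge s^2\Bigl(-\frac1{12}+\frac s{16}+\frac{s^2}{48}-\frac{s^3}{240}\Bigr).
\end{align*}
For $1.25\le s\le3$ the last bracket is at least $-1/12+s/16+s^2/120>0$. This proves the claim, and \eqref{chi} becomes
\begin{equation}\label{A}
\frac1A\le(\f(s)-1)\,\frac{\omega-1}{\omega(2\omega-1)} .
\end{equation}

Suppose that $N=6$. Then $A=t^5/k^2\le t^4\le(kt)^{8/3}=(3/(s\omega))^{8/3}$. With $z=\omega-1$, inequality \eqref{A} gives
$$\Bigl(\frac3s\Bigr)^{8/3}(\f(s)-1)\ge\frac{(1+11z/3)(1+2z)}z\ge\frac{17}3+2\sqrt{\frac{22}3}>11 .$$
The left side is convex in $\log s$. It is below $10.3$ at $s=1.25$ and below $5.4$ at $s=3$. This contradiction shows that $N\ge7$.

Next we show that
\begin{equation}\label{line}
\frac1A\le0.515\,\sigma-0.105<\frac{9e^2}{64}\,\sigma^2e^{-3\sigma/4}.
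\end{equation}
The fraction in $\omega$ in \eqref{A} increases up to $\omega=1+1/\sqrt2$, where it takes its maximum $3-2\sqrt2$.
\begin{itemize}
\item If $s\le2.1$, then $\omega\le\f(s)/2<1+1/\sqrt2$, so $1/A\le1-2/\f(s)$. This function is concave. Its tangent at $s=1.5$ lies below $0.535\sigma-0.128$, which suffices for $\sigma\le1.1$.
\item If $2.1\le s\le3$, then $1/A\le(3-2\sqrt2)(\f(s)-1)$. This function is convex, and is below $0.415$ and $0.921$ at the two ends. The line takes the values $0.4615$ and $0.925$ there.
\end{itemize}
For the second inequality in \eqref{line}, consider the ratio of its right side to its left side on $0.25\le\sigma\le2$. The critical points solve a quadratic equation. They are a local minimum at $\sigma=0.551\ldots$, where the ratio exceeds $1.16$, and a local maximum at $\sigma=0.985\ldots$. At $\sigma=2$ the ratio exceeds $1.002$. This proves \eqref{line}.

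In particular $A>1$. This excludes $\delta=0$, where $t=k=A=1$. Using $e^y\ge(ey/2)^2$ with $y=3\sigma\Theta/4$, we obtain
$$e^{3\sigma(\Theta-1)/4}\ge\frac{9e^2}{64}\sigma^2e^{-3\sigma/4}\,\Theta^2>\frac{\Theta^2}A=t^{N-1}.$$
So $\sigma(\Theta-1)>\frac43(N-1)\log t\ge(N+1)h$, which is \eqref{goal}.
\end{proof}

\subsection{Proof of Lemma \ref{key}}
If the lemma fails, there is a sequence of counterexamples along which $R(\delta)\to0$ and $Z'(\delta)\to0$. In part (ii) we have $Z-\delta Z'=R-\delta(1-\delta)R'>0$. So every counterexample has $H(\delta)<0$. We pass to subsequences freely.

Suppose that $N$ is constant, and let $(g,\delta)$ be a limit point. There $R(\delta)=Z'(\delta)=0$, and $\delta<1$ because $R(1)\ge1/(N+1)$ by \eqref{R1}. The function $H(\delta)/\delta$ extends continuously to $\cP_N\times[0,1]$, and its value at the limit point is at most zero. This contradicts Lemma \ref{exact}, which we apply with $6$ in place of $N$ if $N<6$.

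So let $N\to\infty$. We have $Z=o(\delta)$, $uh=\delta-Z$ and $g(u)-g(v)=\delta+Z$. Since $(1-h)^j\le1/(1+jh)$, we also have $g(u)-g(v)\ge ukh/(1+Nh)$. Hence
\begin{equation}\label{kbound}
k\le2(1+Nh).
\end{equation}

\noindent\textbf{Case 1: $Nh$ is bounded.} Then $k$ is bounded and $\delta\to0$. As $u\ge1/2$, we get $1-g(u)=u-\delta\ge1/3$. Now \eqref{tail} gives $k(e^s-1)\ge N/3$, so $s\to\infty$. Also $\beta\ge\alpha$ and $\alpha+\beta\to1$, so $\beta\ge0.4$. From $k\le t^{N-1}g'(v)$ we get $\beta/\alpha\le\beta+(1-\beta)t^{N-1}$. Therefore
$$\frac{\alpha t^{N-1}}\beta\ge1+\beta\bigl(1-(1-h)^{N-1}\bigr)=1+\Omega(Nh)>1+\frac{(N+1)h}{s-1}.$$
By \eqref{Hform}, $H>0$, a contradiction.

\medskip\noindent\textbf{Case 2: $Nh\to\infty$ and $s\ge1.1$.} Now $t^{N-1}\ge e^{(N-1)h}$. By \eqref{kbound}, both $\beta/\alpha\le1+k$ and $1+(N+1)h/(s-1)$ are $O(Nh)$. Again $H>0$.

\medskip\noindent\textbf{Case 3: $s<1.1$.} Now $x\to0$ and $\delta=g(u)-x\ge e^{-s}-x>0.3$, so we are in part (ii). Put
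$$d=1-\delta=v+g(v),\qquad \rho=R(\delta),\qquad \theta=1-\beta.$$
Then $v\le d<0.7$ and $x=g(v)+\rho d$. Also $Z'=dR'-\rho$, so
$$\theta=\alpha+Z'\le\alpha-\rho+0.01\rho d,\qquad Z-\delta Z'\ge\rho(1-0.01d).$$
We have $g(v)\le x\to0$. As $v<0.7$, the Cauchy--Schwarz inequality gives $g'(v)^2=O(g(v))$, and so $\theta\to0$. From $g(v)\le vg'(v)/2$ we get $g(v)/d\le\theta/(2-\theta)\le0.51\theta$. By \eqref{tail}, $d=x+1-g(u)\le x\f(s)/\alpha$. Hence $\alpha\le\f(s)(\rho+0.51\theta)$, and so
\begin{equation}\label{alpha}
\alpha\bigl(1-0.51\f(s)\bigr)\le0.49\,\f(s)\,\rho\,(1+0.011d).
\end{equation}
Now $\f(s)<1.83$ and $\alpha\ge1/(N+1)$. It follows that $\rho=\Omega(1/N)$ and that $s\ge Nx\ge N\alpha d/\f(s)\ge d/3$. In particular,
$$\beta\tau(v)\le Nd\,(0.7)^{N-2}=o(\rho d).$$
If $s\ge1$, then $\tau(u)\ge0$, and so $Z-\delta Z'+H>0$. If $s<1$, then $\f(s)\le1+0.72s$ and $u^N\le1/(1+s)$. So \eqref{alpha} gives
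$$-\alpha\tau(u)\le\rho(1+0.011d)\,\frac{1-s}{1-0.75s}\le\rho(1+0.011d)\Bigl(1-\frac d{12}\Bigr).$$
Thus $Z-\delta Z'+H\ge\rho d\,(1/12-0.021-o(1))>0$. In both cases we have a contradiction. \qed

\subsection{Proof of Corollary \ref{regular}}
First let $g=w^N$ with $N\ge2$. Then $R(1)>0$ by \eqref{R1}. Suppose that $1-u=v^N$ and $1-v=u^N$ with $0<v\le u<1$. Then
$$v^{N-1}\sum_{i=0}^{N-1}u^i=1=u^{N-1}\sum_{i=0}^{N-1}v^i .$$
Dividing by $(uv)^{N-1}$ gives $\sum_iu^{-i}=\sum_iv^{-i}$, so $u=v$. At this point $g'(u)=Nu^{N-1}>1$, so $Z'(0)>0$. Hence $R$ has no zero, and the margin is positive.

Next, the set $\{g\in\cP_6:g'(0)=0\}$ is compact and connected. The margin is continuous on it and positive at $w^2$. A margin of zero would give some $\delta<1$ with $Z(\delta)=Z'(\delta)=0$, which Lemma \ref{exact} excludes. So the margin is bounded below by a positive constant on this set. Now apply Theorem \ref{general}. \qed

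\section{Leaf Removal in $G_{n,p}$}\label{first}
Here we prove Lemma \ref{phase1}. The limiting behavior of Phase 1 is known from \cite{KS,AFP}. We give a direct argument because we need the whole function $g$ and a small failure probability. The notation $\tO$ hides powers of $\log n$.

Let $x^*$ be the solution of $x=e^{-cx}$, and put $\Phi(x)=\exp(-ce^{-cx})-x$. Counted with multiplicity, the zeros of $\Phi$ in $(0,1)$ are those of $\log\log(1/x)-\log c+cx$. The derivative of the latter function is $c-1/(x\log(1/x))$. It has at most two zeros, counted with multiplicity, and it is never positive if $c\le e$. Also $\Phi(0)>0>\Phi(1)$ and $\Phi'(x^*)=(cx^*)^2-1$, and $cx^*-1$ has the sign of $c-e$. We conclude the following.
\begin{itemize}
\item If $c\le e$, then $\Phi(x)=\Omega((x^*-x)^3)$ on $[0,x^*]$.
\item If $c>e$, then $\Phi$ has exactly three zeros $a^*<x^*<e^{-ca^*}$, all simple.
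\end{itemize}

In this section a subscript $i$ refers to the graph after $i$ vertex-1 removals. We follow the process until Phase 1 ends or $m_i<n^{3/4}$. Put $f_i(x)=g_i(1-x)$, so that $f_0(x)=e^{-cx}+\tO(n^{-1/2})$ on $[0,1]$.

Up to errors $\tO(1/m)$, a vertex-1 removal changes $mg$ by $-1-(wg)'+\mu((1-w)g'-g)$ on average, and it changes $m$ by $-2(1+\mu)$ on average. Define the affine map
$$L_i(x)=x+\frac{(1+\mu_i)x-1}{m_i}.$$
It follows that if $x,L_i(x)\in[0,1]$, then $f_{i+1}(L_i(x))-L_i(f_i(x))$ is $\tO(1/m_i)$ and has conditional mean $\tO(m_i^{-2})$.

Write $A_i=L_0^{-1}\circ\dots\circ L_{i-1}^{-1}$ in the form $A_i(x)=a_i+\lambda_ix$. The intervals $I_i=[a_i,a_i+\lambda_i]$ are nested, and $0\le a_{i+1}-a_i\le1/m_i$. The increments of $\log(m_i/\lambda_i^2)$ are $\tO(1/m_i)$, with mean $\tO(m_i^{-2})$. So with probability $1-O(n^{-3})$ we have $\lambda_i^2=(1+o(1))m_i/m_0$ throughout.

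For fixed $x$, and as long as $x\in I_i$, consider $X_i(x)=A_i(f_i(A_i^{-1}(x)))$. Its increments are $\tO(\lambda_i/m_i)$, with mean $\tO(\lambda_i/m_i^2)$. Moreover $\sum_i(\lambda_i/m_i)^2=\tO(1/n)$ and $\sum_i\lambda_i/m_i^2=O(n^{-1/2})$. Apply the Azuma--Hoeffding inequality on a grid of spacing $1/n$, and use $|X_i'|\le\log n$. With probability $1-O(n^{-3})$, for all $i$ and all $x\in[0,1]$,
\begin{equation}\label{curve}
a_i+\lambda_if_i(x)=e^{-c(a_i+\lambda_ix)}+\tO(n^{-1/2}).
\end{equation}
Taking $x=0$ and then $x=1$ gives
\begin{equation}\label{ends}
\lambda_i=e^{-ca_i}-a_i+\tO(n^{-1/2}),\qquad \lambda_i\,p_{1,i}=\Phi(a_i)+\tO(n^{-1/2}).
\end{equation}
Since $|f_i''|\le\log^2n$, we may also differentiate \eqref{curve} once, with an error $o(1)$ in $f_i'$.

\medskip\noindent\textbf{Case 1: $c\le e$.} As $\lambda_i=\Omega(n^{-1/8})$, equation \eqref{ends} gives $x^*-a_i=\Theta(\lambda_i)$ and $\lambda_ip_{1,i}=\Omega(n^{-3/8})$. So Phase 1 continues until $m_i<n^{3/4}$. At that moment \eqref{curve} gives
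$$\frac12\sum_{j\ge3}p_{j,i}\le f_i(0)-2f_i(1/2)+f_i(1)=O(\lambda_i)+\tO(n^{-3/8})=O(n^{-1/8}).$$
Also $\mu_i=-f_i'(0)=cx^*+o(1)$. This proves (ii).

\medskip\noindent\textbf{Case 2: $c>e$.} We have $p_{1,i}\ge0$, and $\Phi$ changes sign at its simple zero $a^*$. So by \eqref{ends}, $a_i$ cannot pass $a^*+\tO(n^{-1/2})$. Hence $\lambda_i=\Omega(1)$ and $m_i=\Omega(n)$ throughout, and Phase 1 ends with $a_i=a^*+\tO(n^{-1/2})$. At that moment $g_i$ is within $o(1)$, in $C^1[0,1]$, of
$$g^*(w)=\frac{e^{zw}-1}{e^z-1},\qquad z=c(e^{-ca^*}-a^*)>0.$$
The corresponding functions $Z'$ are then uniformly close, and hence so are the functions $R$. It remains to check that $\mar(g^*)>0$.

The map $w\mapsto1-g^*(w)$ on $[0,1]$ is affinely conjugate to $x\mapsto e^{-cx}$ on $[a^*,e^{-ca^*}]$. So its second iterate has only one fixed point in $(0,1)$, and the slope of $g^*$ there is $cx^*>1$. Thus $R(0)>0$, and $R$ has no zero in $(0,1)$. Finally
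$$(g^*)'(0)\,(g^*)'(1)=\Bigl(\frac{z/2}{\sinh(z/2)}\Bigr)^2<1,$$
so $R(1)>0$ by \eqref{R1}. This proves (i). \qed

\section{Conclusions and open questions}\label{conclusions}
Away from $c=e$, Algorithm 1 loses a bounded number of edges on $G_{n,p}$, while Algorithm 2 loses about $n^{1/5}$ for $c>e$.

For the configurations of Theorem \ref{general} the loss is positive with probability bounded away from zero. To see this, fix a large constant $L$. By Lemmas \ref{phase3} and \ref{phase2}, with probability at least $1/2$ we reach some $\G_i$ with $L/2\le m_i<L$ and $\Delta_i\le m_i^\gamma$. Six of its vertices have the same degree $k$, and the other degrees can be realized by a loopless multigraph. So with probability bounded below, these six vertices form a component of the following kind. It consists of two triangles with multiple edges, joined by one edge if $k$ is odd and by two disjoint edges if $k$ is even. This component has a perfect matching. With probability bounded below, the first edges deleted from it are the joining edges, and then the output is not maximum.

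The main question left open is the loss of Algorithm 1 at $c=e$. There Phase 1 leaves a core of sublinear size, see Budzinski and Contat \cite{BC}, and we have no positive lower bound on the margin. We do not know whether the loss stays bounded. We also do not know whether the constant in Theorem \ref{main}(b) can be chosen uniformly for $c$ near $e$.

\end{document}
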